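\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title{On the star discrepancy of digital nets and Kronecker sequences in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two classical families of point sets in $[0,1)^d$ when the number of points is a fixed power of the dimension. We prove that, for large $d$, the smallest binary digital net with star discrepancy at most $\eps$ has
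\[
 d^{\,\log_4(1/\eps)+O(1)}
\]
points, where the implied constant is absolute. This determines the exponent of the dimension up to an additive constant. Arguments based on bounded independence give it only up to a constant factor. We also prove an exact limit theorem for the first $N$ terms of a random Kronecker sequence. If $r\ge 200$ is even, $N/d^{r-1}\to\infty$ and $N/d^r\to0$, then their star discrepancy converges in probability to $(2^r-1)|B_r|/r!$, where $B_r$ is the $r$th Bernoulli number.
\end{abstract}

\section{Introduction}

The problem of spreading finitely many points evenly over a cube goes back to the beginnings of uniform distribution theory. For a list $P$ of $N$ points in $[0,1)^d$, the standard measure of evenness is the \emph{star discrepancy}
\[
 D^*(P)=\sup_{\ell\in[0,1]^d}\Bigg|\frac1N\#\Big\{x\in P: x\in\prod_{j=1}^d[0,\ell_j)\Big\}-\prod_{j=1}^d\ell_j\Bigg|,
\]
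where points are counted with multiplicity. In a fixed dimension, very small values come from linear constructions. There are digital nets with $D^*=O_d((\log N)^{d-1}/N)$, see \cite{DPbook}. Beck \cite{Beck} proved that for almost every $\alpha$ the Kronecker sequence $(n\alpha \bmod 1)$ has discrepancy $O((\log N)^d(\log\log N)^{1+\eps}/N)$. For $d=1$, Kesten \cite{Kesten} showed that its suitably normalised discrepancy converges in measure to a constant.

These estimates say nothing when $N$ is polynomial in $d$. In that range, Heinrich, Novak, Wasilkowski and Wo\'zniakowski \cite{HNWW} proved that $O(d\eps^{-2})$ points suffice for discrepancy $\eps$, and Hinrichs \cite{Hinrichs} proved that $cd/\eps$ points are needed for small $\eps$. The upper bound uses independent random points, for which it is sharp by a result of Doerr \cite{Doerr}. Several authors have since looked for more structured sets whose size is polynomial in $d$ and $1/\eps$. L\"obbe \cite{Lobbe} showed that the lacunary subsequence $(2^n\alpha)$ of a random Kronecker sequence has this property. Neum\"uller and Pillichshammer \cite{NP} proved a digital analogue. Dick and Pillichshammer \cite{DP} used a union of $\sqrt N$ randomly shifted digital nets. We refer to \cite{Pill} for a survey of the digital case.

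Each of these results modifies the linear construction substantially. This leaves the question of how many points a digital net, or a Kronecker sequence, itself needs in high dimensions. We answer it for the best binary nets and for random Kronecker sequences, when the accuracy is fixed and the dimension is large.

We first fix the definitions and recall what standard arguments give. Let $C_1,\dots,C_d$ be $m\times m$ matrices over $\F_2$. The \emph{binary digital net} that they generate has one point for each $v\in\F_2^m$, and the $j$th coordinate of that point is $\sum_{i=1}^m(C_jv)_i2^{-i}$. Let $N_{\rm net}(\eps,d)$ be the least number of points in a binary digital net with $D^*\le\eps$. Even, Goldreich, Luby, Nisan and Veli\v ckovi\'c \cite{EGLNV} proved that $O(\log(1/\eps))$-wise independence of the coordinates determines the measure of every box to within $\eps$. Applied to linear sample spaces, this gives $N_{\rm net}(\eps,d)\le(d/\eps)^{O(\log(1/\eps))}$ for small $\eps$. In the other direction, the Hamming bound for codes applies to the first digits of a net. Our main result is that this simple obstruction gives the correct exponent, up to an additive constant.

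\begin{theorem}\label{thm:net}
There is an absolute constant $C$ with the following property. Let $\eps\in(0,1)$ and $L=\log_4(1/\eps)$. Then for all sufficiently large $d$,
\[
 \binom{d}{\lceil L\rceil-1}\le N_{\rm net}(\eps,d)\le d^{\,L+C}.
\]
\end{theorem}

The lower bound is elementary, and it already rules out any bound polynomial in $d$ and $1/\eps$. The work lies in the upper bound. Solving for $\eps$ gives the following form of the result.

\begin{theorem}\label{thm:net2}
For every $h>0$ and all sufficiently large $d$, the least star discrepancy of a binary digital net in $[0,1)^d$ with at most $d^h$ points lies between $4^{-h-1}$ and $4^{C-h}$.
\end{theorem}

The main step in the proof is a localisation principle, Lemma~\ref{lem:local}. If the coordinates of a point set are generated independently and satisfy a variance bound, then its discrepancy is nearly attained on a projection of bounded dimension. On such a projection we bound the $\ell^1$ norm of the relevant Fourier coefficients.

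For Kronecker sequences the same method gives an exact constant. Write $P_N(\alpha)=(n\alpha\bmod1)_{1\le n\le N}$ and
\[
 \delta_r=\frac{2}{\pi^r}\Big(1+\frac1{3^r}+\frac1{5^r}+\cdots\Big).
\]
Throughout, \emph{with high probability} means with probability tending to $1$ as $d\to\infty$.

\begin{theorem}\label{thm:kron}
Fix an integer $r\ge200$, and let $N=N(d)$ satisfy $N/d^{r-1}\to\infty$ and $N/d^r\to0$. Let $\alpha$ be uniformly distributed in $[0,1)^d$. If $r$ is even, then
\[
 D^*(P_N(\alpha))\longrightarrow\delta_r=\frac{(2^r-1)|B_r|}{r!}\qquad\text{in probability}.
\]
If $r$ is odd and $\eps>0$, then with high probability $(1-3/r)\delta_r\le D^*(P_N(\alpha))\le\delta_r+\eps$.
\end{theorem}

Thus the discrepancy decreases in steps. It stays essentially constant between consecutive powers of $d$, and drops by a factor close to $\pi$ each time $N$ passes one.

We have not optimised the constants. The proof gives $C=2^{16}+4$, and the nets in Theorem~\ref{thm:net} are obtained by a random construction. We do not treat the case in which $\eps$ or $r$ varies with $d$.

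Section~\ref{sec:net} contains the localisation principle and the proof of Theorem~\ref{thm:net}. Theorem~\ref{thm:kron} is proved in Section~\ref{sec:kron}.

\section{Proof of Theorem \ref{thm:net}}\label{sec:net}

We begin in a setting that covers both families. Let $\Omega$ be a finite set, which may depend on $d$, and write $\av F$ for the average of a function $F$ over $\Omega$. Let $X_1,\dots,X_d$ be independent random maps from $\Omega$ to $[0,1)$. They define the point set $P=(X_1(v),\dots,X_d(v))_{v\in\Omega}$. Up to and including Lemma~\ref{lem:local}, we assume that
\begin{equation}\label{eq:var}
 \E\,\big|\av{F\cdot(\one_{\{X_j<\ell\}}-\ell)}\big|^2\le d^{-80}
\end{equation}
for every $j$, every $\ell\in[0,1]$ and every deterministic $F\colon\Omega\to[0,1]$.

Let $G=\{i/d^2:1\le i\le d^2\}$. Given $S\subseteq\{1,\dots,d\}$ and numbers $p_j\in G$ for $j\in S$, put
\[
 A_j=\one_{\{X_j\ge1-p_j\}},\qquad \phi_j=A_j-p_j,\qquad Q_S=\prod_{j\in S}(1-A_j),\qquad
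 \Delta(S)=\av{Q_S}-\prod_{j\in S}(1-p_j).
\]
So $\Delta(S)$ is the signed discrepancy of the box with sides $1-p_j$ for $j\in S$ and all other sides $1$. The first lemma says that no box is correlated with many further coordinates at once.

\begin{lemma}\label{lem:events}
With probability $1-O(1/d)$, the following hold for all choices of the numbers $p_j\in G$.
\begin{itemize}
\item[(i)] We have $\av{A_j}\le2p_j$ and $\av{A_iA_j}\le3p_ip_j$ for all $i\ne j$.
\item[(ii)] If $T$ and $Z$ are disjoint sets of indices with $0<|T\cup Z|\le16|Z|$, then $|\av{Q_T\phi_j}|\le d^{-5}$ for some $j\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:var} and Chebyshev's inequality, for fixed $F$ and $p_j$ the event $|\av{F\phi_j}|>d^{-5}$ has probability at most $d^{-70}$. Apply this with $F=1$, and with $F=A_i$ after conditioning on $X_i$. There are at most $2d^6$ choices to consider. Since $p_i,p_j\ge d^{-2}$, this proves (i).

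For (ii), fix $T$, $Z$ and the $p_j$, and put $t=|T\cup Z|$. Conditionally on $(X_i)_{i\in T}$, the function $Q_T$ is fixed, and the events $|\av{Q_T\phi_j}|>d^{-5}$ for $j\in Z$ are independent. They all occur with probability at most $d^{-70t/16}\le d^{-4t}$. There are at most $(2d^3)^t$ choices with a given $t$. Hence (ii) fails with probability at most $\sum_{t\ge1}(2/d)^t$.
\end{proof}

To use (ii), we must show that a correlation survives when most sides of a box are deleted. This will follow from a simple property of analytic functions.

\begin{lemma}\label{lem:analytic}
For every $\eta>0$ there is $\eta'>0$ with the following property. If $g$ is holomorphic on the disc $|z-1|<1$, with $|g|\le3$ and $|g(1)|\ge\eta$, then $|g|\ge2\eta'$ on a subset of $[1/4,1/2]$ of measure at least $1/8$.
\end{lemma}

\begin{proof}
Otherwise there are such functions $g_n$ with $|g_n|<1/n$ on sets $E_n\subseteq[1/4,1/2]$ of measure at least $1/8$. By Montel's theorem we may pass to a subsequence that converges locally uniformly to some $g$. The limit vanishes on $\limsup E_n$, which has positive measure, so $g=0$. This contradicts $|g(1)|\ge\eta$.
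\end{proof}

Call $S$, together with its numbers $p_j$, an \emph{$\eta$-core} if $|\av{Q_{S\setminus\{j\}}\phi_j}|>\eta p_j$ for every $j\in S$. The next proof uses a part of a bad configuration to constrain the rest of it, an idea familiar from the container method \cite{KW}.

\begin{lemma}\label{lem:core}
For all $\eta,K>0$ there is $s=s(\eta,K)$ such that the following holds for large $d$. If (i) and (ii) of Lemma~\ref{lem:events} hold, then every $\eta$-core with $\sum_{j\in S}p_j\le K$ has at most $s$ elements.
\end{lemma}

\begin{proof}
Take $\eta'$ from Lemma~\ref{lem:analytic}, and suppose that $S$ is such a core with $|S|\ge100K^2/\eta'^2$. Let
\[
 S_1=\{j\in S:p_j\le2K/|S|\},\qquad S_0=S\setminus S_1 .
\]
Then $|S_1|\ge|S|/2$. For $j\in S_1$ define the polynomial
\[
 g_j(z)=\frac1{p_j}\Big\langle\phi_j\,Q_{S_0}\prod_{i\in S_1\setminus\{j\}}(1-zA_i)\Big\rangle .
\]
If $|z-1|<1$, then $|1-zA_i|\le1$, and (i) gives $|g_j(z)|\le\av{|\phi_j|}/p_j\le3$. Also $|g_j(1)|>\eta$, because $S$ is a core. By Lemma~\ref{lem:analytic} and averaging, there is $\rho\in[1/4,1/2]$ such that $|g_j(\rho)|\ge2\eta'$ for at least $|S|/4$ indices $j\in S_1$.

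Keeping the maps $X_j$ fixed, form a random set $T$ by taking all of $S_0$ and each element of $S_1$ independently with probability $\rho$. For $j\in S_1$ put
\[
 Y_j=p_j^{-1}\av{Q_{T\setminus\{j\}}\phi_j}.
\]
This variable has mean $g_j(\rho)$ and is independent of the event $j\in T$. By (i), adding or removing one index $i\neq j$ changes it by at most $p_j^{-1}\av{A_i(A_j+p_j)}\le5p_i$. The Efron--Stein inequality therefore gives
\[
 \operatorname{Var}Y_j\le25\sum_{i\in S_1}p_i^2\le\frac{50K^2}{|S|}\le\frac{\eta'^2}{2}.
\]
So if $|g_j(\rho)|\ge2\eta'$, then with probability at least $1/4$ we have both $j\notin T$ and $|Y_j|\ge\eta'$.

It follows that for some choice of $T$ there is a set $Z\subseteq S\setminus T$ with $|Z|\ge|S|/16$ and
\[
 |\av{Q_T\phi_j}|\ge\eta'p_j\ge\eta'd^{-2}\qquad\text{for all }j\in Z.
\]
For large $d$ this contradicts (ii).
\end{proof}

Let $D_s^*(P)$ be the largest star discrepancy of a projection of $P$ onto $s$ coordinates. We can now prove the localisation principle.

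\begin{lemma}\label{lem:local}
For every $\eps\in(0,1)$ there is $s$, depending only on $\eps$, such that for all $d\ge d_0(\eps)$ the hypothesis \eqref{eq:var} implies
\[
 D^*(P)\le D^*_s(P)+\eps
\]
with probability $1-O(1/d)$.
\end{lemma}

\begin{proof}
Choose $K$ with $e^{1-K}=\eps/3$. Put $\eta=\eps/(3K)$ and $s=s(\eta,K)$, and assume that (i) and (ii) hold.

Every box anchored at $0$ lies between two such boxes whose sides are multiples of $d^{-2}$ and whose volumes differ by at most $1/d$. Up to an error $1/d\le\eps/3$, it is therefore enough to bound the numbers $|\Delta(S)|$.

If $\sum_{j\in S}p_j>K$, delete indices until the sum lies in $(K-1,K]$, and call the resulting set $S'$. The new box contains the old one and has volume at most $e^{1-K}$. Hence $|\Delta(S)|\le|\Delta(S')|+\eps/3$. Up to this second error, we may assume that $\sum_{j\in S}p_j\le K$.

For $j\in S$ we have
\[
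 \Delta(S)=(1-p_j)\Delta(S\setminus\{j\})-\av{Q_{S\setminus\{j\}}\phi_j}.
\]
As long as the current set has an element $j$ for which the last term is at most $\eta p_j$ in modulus, delete that element. The process ends at an $\eta$-core $S''$, possibly empty, with $|\Delta(S)|\le|\Delta(S'')|+\eta K$. By Lemma~\ref{lem:core} we have $|S''|\le s$, so $|\Delta(S'')|\le D_s^*(P)$.
\end{proof}

The discrepancy of a projection will be bounded by a sum of Fourier coefficients over the linear relations among its coordinates. We estimate such sums with the next lemma. It is a special case of the discrete Brascamp--Lieb inequalities (compare \cite{CDKSY}), and we give a short proof.

We use the defect form of Rado's theorem, see \cite{Rado,Oxley}. It states that if $(E_j)_{j\in J}$ is a finite family of finite sets of vectors, then the largest dimension spanned by a choice of at most one vector from each $E_j$ is
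\[
 \min_{I\subseteq J}\Big(\dim\operatorname{span}\bigcup_{j\in I}E_j+|J\setminus I|\Big).
\]
For $k=(k_j)_{j\in J}$ in a product of vector spaces, let $\supp k=\{j:k_j\ne0\}$. The support of a subspace is the union of the supports of its elements.

\begin{lemma}\label{lem:holder}
Let $V$ be a subspace of a finite product $\prod_{j\in J}V_j$ of finite-dimensional vector spaces over $\F_2$ or $\Q$. Let $u$ be a positive integer such that $|\supp U|\ge u\dim U$ for every subspace $U\subseteq V$. Then for all $g_j\colon V_j\to[0,\infty)$,
\[
 \sum_{k\in V}\prod_{j\in J}g_j(k_j)\le\prod_{j\in J}\|g_j\|_u ,
\]
where the norms are taken with respect to counting measure.
\end{lemma}

\begin{proof}
Let $W_j$ be a basis of the space of functionals on $V$ that depend only on $k_j$. Let $E_j\subseteq(V^*)^u$ consist of the vectors with one entry in $W_j$ and all other entries zero. Given $I\subseteq J$, let $U$ be the subspace of $V$ on which the coordinates in $I$ vanish. Then $\bigcup_{j\in I}E_j$ spans a space of dimension $u(\dim V-\dim U)$, while $|J\setminus I|\ge|\supp U|\ge u\dim U$.

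By Rado's theorem we can span $(V^*)^u$ using at most one vector from each $E_j$. Sorting the indices by the position of the non-zero entry, and placing unused indices arbitrarily, we obtain a partition $J=J_1\cup\dots\cup J_u$ such that restriction to each $J_i$ is injective on $V$. H\"older's inequality now gives
\[
 \sum_{k\in V}\prod_{j\in J}g_j(k_j)\le\prod_{i=1}^u\Big(\sum_{k\in V}\prod_{j\in J_i}g_j(k_j)^u\Big)^{1/u}\le\prod_{j\in J}\|g_j\|_u.\qedhere
\]
\end{proof}

We now turn to nets. For $\kappa\in\F_2^b$, let $w(\kappa)$ be the number of non-zero entries and $\mu(\kappa)$ the position of the last one, with $\mu(0)=0$. The Walsh function of index $\kappa$ is $x\mapsto(-1)^{\sum_i\kappa_ix_i}$, where the $x_i$ are the binary digits of $x$. If $\kappa\ne0$, it takes opposite constant values on the two halves of each dyadic interval of length $2^{1-\mu(\kappa)}$. Its integral over $[0,\ell)$ therefore has modulus
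\begin{equation}\label{eq:walsh}
 c_\ell(\kappa)=\dist\big(\ell,2^{1-\mu(\kappa)}\Z\big)\le2^{-\mu(\kappa)}\le2^{-w(\kappa)} .
\end{equation}
This also holds for $\kappa=0$, when $c_\ell(0)=\ell$. Note that $c_\ell(\kappa)\le1-\ell$ for $\kappa\ne0$. For $k\in(\F_2^b)^J$ we write $w(k)=\sum_jw(k_j)$.

\begin{lemma}\label{lem:walshsum}
Let $u=2^{16}$, let $h$ be a positive integer, and let $V$ be a subspace of $(\F_2^b)^J$. Suppose that $|\supp U|\ge u\dim U$ for every subspace $U\subseteq V$, and that every non-zero $k\in V$ has $w(k)\ge2h$ and $|\supp k|\ge h$. Then for all $\ell\in[0,1]^J$,
\[
 \sum_{k\in V\setminus\{0\}}\prod_{j\in J}c_{\ell_j}(k_j)\le2\cdot4^{-h}.
\]
\end{lemma}

\begin{proof}
Denote the summand by $a_k$. By \eqref{eq:walsh}, each term is at most $4^{-h}$. We show that all terms but the largest add up to at most $4^{-h}$.

Put $q=u/2$, $R=2^{1-3/q}$ and $g_j(\kappa)=(R^{w(\kappa)}c_{\ell_j}(\kappa))^{1/2}$. At most $2^{\mu-1}$ indices have $\mu(\kappa)=\mu\geq1$, so
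\[
 \|g_j\|_u^u\le\ell_j+(1-\ell_j)\sum_{\mu\ge1}2^{\mu-1}R^{q\mu}2^{-(q-1)\mu}=\ell_j+\frac{1-\ell_j}2\le1 .
\]
Since $w(k)\ge2h$ for non-zero $k\in V$, Lemma~\ref{lem:holder} gives
\begin{equation}\label{eq:half}
 \sum_{k\in V\setminus\{0\}}a_k^{1/2}\le R^{-h}=2^{-h+6h/u}.
\end{equation}

Next we claim that if $\kappa\ne\kappa'$ and $n=w(\kappa)+w(\kappa')$, then
\begin{equation}\label{eq:pair}
 c_\ell(\kappa)c_\ell(\kappa')\le2^{-n}(1-2^{-n}).
\end{equation}
If $\mu>w$ for one of the two indices, then \eqref{eq:walsh} gives the bound $2^{-n-1}$, which suffices. Otherwise both indices are initial strings of ones, say of lengths $\mu<\mu'$. The odd multiples of $2^{-\mu}$ lie in $2^{1-\mu'}\Z$, so $c_\ell(\kappa)+c_\ell(\kappa')\le2^{-\mu}$. As $c_\ell(\kappa')\le2^{-\mu'}\le2^{-\mu-1}$, the product is at most $2^{-\mu'}(2^{-\mu}-2^{-\mu'})$. This proves \eqref{eq:pair}.

Let $k,k'$ be distinct non-zero elements of $V$. If $w(k)+w(k')\ge5h$, then $a_ka_{k'}\le2^{-5h}$. Otherwise, since $k$ and $k'$ differ in at least $h$ coordinates, there are at least $h/2$ coordinates $j$ with $k_j\ne k_j'$ and $w(k_j)+w(k_j')\le10$. Using \eqref{eq:pair} at these coordinates and \eqref{eq:walsh} at the others, we get
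\[
 a_ka_{k'}\le2^{-4h}(1-2^{-10})^{h/2}\le2^{-4h-h/2^{11}} .
\]
The last bound thus holds in both cases. Hence every term but the largest satisfies $a_k^{1/2}\le2^{-h-h/2^{13}}$. Since $6/u<2^{-13}$, it follows from \eqref{eq:half} that these terms add up to at most $4^{-h}$.
\end{proof}

It remains to construct a net whose relations satisfy these hypotheses. We use the BCH bound \cite{MS}: any $2h$ of the vectors
\[
 \beta(x)=(x,x^3,\dots,x^{2h-1})\in\F_{2^n}^h\cong\F_2^{hn},\qquad x\in\F_{2^n}\setminus\{0\},
\]
are linearly independent over $\F_2$. The use of these vectors to build small sample spaces goes back to \cite{ABI}.

\begin{proof}[Proof of Theorem~\ref{thm:net}]
For the lower bound, put $h=\lceil L\rceil-1$ and suppose that a net has $2^m<\binom dh$ points. Consider the first rows of $C_1,\dots,C_d$. Two different sets of $h$ indices give the same sum, so the first rows indexed by some set $S$ with $1\le|S|\le2h$ are linearly dependent. The box with sides $1/2$ on $S$, and $1$ elsewhere, has volume $2^{-|S|}$ and contains a proportion at least $2^{1-|S|}$ of the points. Hence $D^*\ge4^{-h}>\eps$.

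For the upper bound, put $h=\lceil L\rceil+1$ and $u=2^{16}$. Take $s$ from Lemma~\ref{lem:local} with $4^{-h}$ in place of $\eps$, and choose $b$ with $s2^{-b}\le4^{-h}$. These numbers do not depend on $d$, and implied constants below may depend on them. Choose $n$ with $2bd<2^n\le4bd$, and put
\[
 m'=\lceil(u+1)\log_2d\rceil,\qquad m=hn+m'.
\]
Then $2^m=O(d^{h+u+1})$, which is at most $d^{L+u+4}$ for large $d$.

Let $(x_{j,i})_{j\le d,\,i\le b}$ be a uniformly random family of distinct non-zero elements of $\F_{2^n}$. Put $y_{j,i}=\beta(x_{j,i})$ for $i\le b$, and $y_{j,i}=0$ for $b<i\le m$. Independently, let the $z_{j,i}$ be independent uniform elements of $\F_2^{m'}$. Let $P$ be the net in which the $i$th row of $C_j$ is $(y_{j,i},z_{j,i})$.

Condition on the $x_{j,i}$. The coordinate maps $X_j$ on $\Omega=\F_2^{hn}\times\F_2^{m'}$ are then independent. If two elements of $\Omega$ have distinct non-zero second components, then the values of $X_j$ at them are independent and uniform on $2^{-m}\Z\cap[0,1)$. The left side of \eqref{eq:var} is therefore at most $3\cdot2^{-m'}+4^{-m}\le d^{-80}$. By Lemma~\ref{lem:local}, with high probability
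\begin{equation}\label{eq:netlocal}
 D^*(P)\le D_s^*(P)+4^{-h}.
\end{equation}

For a set $J$ of $s$ coordinates, let
\[
 V_J=\Big\{k\in(\F_2^b)^J:\ \sum_{j\in J}\sum_{i\le b}k_{j,i}\,(y_{j,i},z_{j,i})=0\Big\}.
\]
We check that with high probability every $V_J$ satisfies the hypotheses of Lemma~\ref{lem:walshsum}. The BCH bound gives $w(k)>2h$ for every non-zero $k\in V_J$.

Fix $k$ with $w(k)>2h$, and condition on all the $x_{j,i}$ except for $h$ of those with $k_{j,i}=1$. By the BCH bound, at most one set of values of the remaining $h$ elements gives $\sum k_{j,i}y_{j,i}=0$. This event therefore has probability at most $h!\,(bd)^{-h}$. There are $O(d^{h-1})$ vectors $k\in(\F_2^b)^d$ with $|\supp k|<h$, so with high probability no non-zero one lies in any $V_J$.

Finally, $t$ given linearly independent vectors all satisfy $\sum k_{j,i}z_{j,i}=0$ with probability $2^{-m't}\le d^{-(u+1)t}$. For each $1\le t\le bs$, there are $O(d^{ut})$ such tuples whose span is supported on at most $ut$ coordinates. So with high probability $|\supp U|\ge u\dim U$ for every subspace $U$ of every $V_J$.

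Consider a box on the coordinates $J$ whose sides are multiples of $2^{-b}$. Its indicator is a linear combination of the Walsh functions indexed by $(\F_2^b)^J$. Such a function has average $1$ over $P$ if its index lies in $V_J$, and average $0$ otherwise. By Lemma~\ref{lem:walshsum}, the box has discrepancy at most $2\cdot4^{-h}$. Rounding the sides of a general box up and down gives $D_s^*(P)\le2\cdot4^{-h}+s2^{-b}$. Together with \eqref{eq:netlocal}, this shows that $D^*(P)\le4^{1-h}\le\eps$ with high probability.
\end{proof}

\begin{remark}
The lower bound also holds after any digital shift or scrambling that acts on each first digit by a permutation. The box used above then contains either no points or at least twice the expected number.
\end{remark}

\section{Proof of Theorem \ref{thm:kron}}\label{sec:kron}

In this section $r$ and $N$ are as in Theorem~\ref{thm:kron}, and $h=r-1$. We write $\T=\mathbb R/\Z$, $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. We follow the plan of Section~\ref{sec:net}, with trigonometric functions in place of Walsh functions. The first step is to check that the localisation principle applies.

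\begin{lemma}\label{lem:kronvar}
For large $d$, the maps $X_j(n)=n\alpha_j\bmod1$ on $\Omega=\{1,\dots,N\}$ satisfy \eqref{eq:var}.
\end{lemma}

\begin{proof}
The function $\psi=\one_{[0,\ell)}-\ell$ on $\T$ has mean zero, and $|\widehat\psi(m)|\le1/(\pi|m|)$. If $n=ga$ and $n'=ga'$ with $a,a'$ coprime, then Parseval's identity gives
\[
 \Big|\int_0^1\psi(nx)\psi(n'x)\,dx\Big|\le\sum_{t\ne0}\frac1{\pi^2t^2aa'}=\frac1{3aa'} .
\]
Each pair $(a,a')$ arises from at most $N/\sqrt{aa'}$ values of $g$. Hence the left side of \eqref{eq:var} is at most $\zeta(3/2)^2/(3N)\le3/N$.
\end{proof}

For $k\in\Z^d$ put $W(k)=N^{-1}\sum_{n\le N}e(nk\cdot\alpha)$. Given $H,M\ge1$, call a non-zero $k$ a \emph{relation} if $\max_j|k_j|\le H$ and $\|k\cdot\alpha\|\le M/N$. Summing the geometric series shows that
\begin{equation}\label{eq:weyl}
 |W(k)|\le1/M\qquad\text{if }0<\max_j|k_j|\le H\text{ and $k$ is not a relation}.
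\end{equation}
Let $V_J\subseteq\Q^J$ be the span of the relations supported in $J$.

\begin{lemma}\label{lem:sparse}
Fix $s$, $H$ and $M$. With high probability, for every set $J$ of $s$ coordinates, the space $V=V_J$ satisfies
\begin{equation}\label{eq:sparse}
 |\supp U|\ge h\dim U+1\qquad\text{for every non-zero subspace }U\subseteq V.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:sparse} fails for $U$, and let $I=\supp U$. The vectors of $V_J$ supported in $I$ form a space of some dimension $t$, where $1\le t\le s$ and $|I|\le ht$. Up to relabelling the coordinates, there are only finitely many possibilities for $I$ and for the set of relations supported in $J$. So there is $M'=M'(s,H)$ such that this space has a basis $k^1,\dots,k^t$ in which each vector is a sum of at most $M'$ relations. The entries of these vectors are at most $M'H$ in modulus, and $\|k^i\cdot\alpha\|\le M'M/N$ for each $i$.

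For fixed linearly independent integer vectors, $(k^i\cdot\alpha)_{i\le t}$ is uniformly distributed in $\T^t$. There are $O(d^{ht})$ choices for $I$ and the vectors. The probability of failure is therefore $O\big(\sum_{t=1}^s(d^h/N)^t\big)$, which tends to $0$.
\end{proof}

We now redefine $c_\ell$ to be the modulus of the Fourier coefficients of an arc of length $\ell$, so that
\[
 c_\ell(0)=\ell,\qquad c_\ell(m)=\frac{|\sin\pi m\ell|}{\pi|m|}\quad(m\ne0).
\]
We will use the elementary facts
\begin{equation}\label{eq:sine}
 \pi c_\ell(m)\le\min\Big(\pi(1-\ell),\frac1{|m|}\Big)\quad(m\neq0),\qquad\quad\sum_{m\ne0}c_\ell(m)^2=\ell(1-\ell),
\end{equation}
together with the inequality
\begin{equation}\label{eq:delta}
 \sum_{m\ne0}c_\ell(m)^r\le\delta_r .
\end{equation}
To see \eqref{eq:delta}, write $\ell=\frac12+v$ and consider $\sum_{m\ge1}(\pi c_\ell(m))^r$. The term $m=1$ is at most $\cos^2\pi v$. For even $m$ we have $|\sin\pi m\ell|\le m|\sin\pi v|$, so the even terms add up to at most $\sin^2(\pi v)\sum_{m\text{ even}}m^{2-r}\le\sin^2\pi v$. Each odd term with $m\ge3$ is at most $m^{-r}$.

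The next lemma shows that, under \eqref{eq:sparse}, several relations together never contribute more than the best single one.

\begin{lemma}\label{lem:trigsum}
If $V\subseteq\Q^J$ satisfies \eqref{eq:sparse}, then for all $\ell\in[0,1]^J$,
\[
 \sum_{k\in V\cap\Z^J,\ k\ne0}\ \prod_{j\in J}c_{\ell_j}(k_j)\le\delta_r .
\]
\end{lemma}

\begin{proof}
Denote the summand by $a_k$. We apply Lemma~\ref{lem:holder} twice with $u=h$, extending functions on $\Z$ by zero to $\Q$. Every non-zero $k\in V$ has $|\supp k|\ge r$.

First take $\theta=10^{-2/h}$, $g_j(0)=\ell_j^{1/2}$ and $g_j(m)=(\theta\pi c_{\ell_j}(m))^{1/2}$ for $m\ne0$. By \eqref{eq:sine},
\[
 \|g_j\|_h^h\le\ell_j+\frac{\pi(1-\ell_j)}{10}\sum_{m\ne0}|m|^{1-h/2}\le\ell_j+\frac{3\pi}{10}(1-\ell_j)\le1 .
\]
Since $\theta\pi>1$, we obtain
\[
 \sum_{k\ne0}a_k^{1/2}\le(\theta\pi)^{-r/2}\le20\,\pi^{-r/2}.
\]
If every $a_k$ with $k\neq0$ is at most $\pi^{-r}/100$, it follows that $\sum_{k\neq0} a_k\le2\pi^{-r}\le\delta_r$.

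We may therefore assume that $a_{k^0}>\pi^{-r}/100$ for some non-zero $k^0$. Put $S=\supp k^0$ and $\tau=\sum_{j\notin S}(1-\ell_j)$. Since $a_{k^0}\le\pi^{-|S|}e^{-\tau}$, we have
\[
 r\le|S|\le r+4,\qquad\tau\le5 .
\]
A non-zero integer vector proportional to $k^0$ has support $S$, and is determined by any one of its coordinates in $S$. Apply H\"older's inequality and \eqref{eq:delta} to $r$ of these coordinates, and bound the other factors from $S$ by $1$. This shows that such vectors contribute at most $e^{-\tau}\delta_r$.

Any other non-zero $k\in V$ spans a plane together with $k^0$. By \eqref{eq:sparse}, it has at least $2h+1-|S|\ge n$ non-zero coordinates outside $S$, where $n=r-5$. If $\tau=0$, then $a_k=0$ and we are done. Otherwise put $R=\sqrt{n/\tau}\ge1$. Take $g_j=c_{\ell_j}$ for $j\in S$. For $j\notin S$ take $g_j(0)=\ell_j$ and $g_j(m)=Rc_{\ell_j}(m)$ for $m\ne0$. By \eqref{eq:sine},
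\[
 \prod_j\|g_j\|_h\le\prod_j\|g_j\|_2\le\prod_{j\notin S}\big(1+R^2(1-\ell_j)\big)^{1/2}\le e^{n/2}.
\]
So these vectors contribute at most
\[
 R^{-n}e^{n/2}=\Big(\frac{e\tau}n\Big)^{n/2}\le\frac\tau5\Big(\frac{5e}n\Big)^{n/2}\le\frac\tau5\,\pi^{-r}\le\frac{\tau}{10}\,\delta_r .
\]
Here we used $n\ge195$, which gives $5e\pi^2/n<0.7$ and $0.7^{n/2}<\pi^{-5}$. Since $e^{-\tau}+\tau/10\le1$ for $0\le\tau\le5$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kron}]
We start with the upper bound. Fix $\eps\in(0,1)$. By Lemmas~\ref{lem:local} and~\ref{lem:kronvar}, there is $s$ such that with high probability $D^*\le D_s^*+\eps$.

Put $\gamma=\eps/(2s+1)$. Choose $H$ so large that the product Fej\'er kernel $\Phi$ of degree $H$ on $\T^s$ has mass at most $\gamma$ outside $(-\gamma,\gamma)^s$. Put $M=(2H+1)^s/\eps$, and assume that the conclusion of Lemma~\ref{lem:sparse} holds.

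Let $B$ be an anchored box on a set $J$ of $s$ coordinates. Let $B^+$ and $B^-$ be the products of arcs obtained by lengthening and shortening each side by $\gamma$ at both ends, where an arc may become full or empty. Their volumes differ from that of $B$ by at most $2s\gamma$, and
\[
 \one_{B^-}*\Phi-\gamma\le\one_B\le\one_{B^+}*\Phi+\gamma .
\]
Average these inequalities over the point set and expand in Fourier series. The discrepancy of $B$ is then at most
\[
 \eps+\sup_{\ell\in[0,1]^J}\ \sum_{\substack{k\in\Z^J\\0<\max|k_j|\le H}}|W(k)|\prod_{j\in J}c_{\ell_j}(k_j).
\]
By Lemma~\ref{lem:trigsum} the relations contribute at most $\delta_r$ to the sum. By \eqref{eq:weyl} the other vectors contribute at most $\eps$. Hence $D^*\le\delta_r+3\eps$ with high probability.

For the lower bound, let $\sigma\in\{\pm1\}^r$ have its first $\lceil r/2\rceil$ entries equal to $1$ and the others equal to $-1$. Let $\lambda$ be the Haar probability measure on $\{x\in\T^r:\sigma\cdot x=0\}$. Fix a box $B=\prod_{j\le r}[0,\ell_j)$ with $\sum_j\sigma_j\ell_j=0$. The number $\lambda(B)$ is the value at $0$ of the convolution of the indicators of the arcs $\sigma_j[0,\ell_j)$. This convolution is continuous, and its Fourier series converges absolutely. The phases cancel by the choice of $B$, so
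\begin{equation}\label{eq:subtorus}
 \lambda(B)-\prod_j\ell_j=2\sum_{m\ge1}\prod_{j=1}^r\frac{\sin\pi m\ell_j}{\pi m}.
\end{equation}
The boundary of $B$ is $\lambda$-null. Hence there are $H\geq1$ and $\gamma\in(0,1)$ with the following property: if the Fourier coefficients of a probability measure on $\T^r$ are within $\gamma$ of those of $\lambda$ whenever $\max_j|k_j|\le H$, then it gives $B$ a mass within $\eps$ of $\lambda(B)$.

For each set $S$ of $r$ coordinates, let $k_S\in\Z^d$ be the copy of $\sigma$ supported on $S$. Any two of these vectors are linearly independent, so the events
\[
 \|k_S\cdot\alpha\|\le\frac{\gamma}{2\pi HN}
\]
are pairwise independent. The sum of their probabilities tends to infinity, because $d^r/N\to\infty$. By Chebyshev's inequality, with high probability one of them occurs. For this $S$ we have $|W(mk_S)-1|\le\gamma$ whenever $|m|\le H$.

Apply Lemma~\ref{lem:sparse} with $s=r$ and $M=1/\gamma$. Since $r<2h+1$, with high probability $V_S=\Q k_S$. By \eqref{eq:weyl}, every $k\in\Z^S\setminus\Z k_S$ with $\max_j|k_j|\le H$ then has $|W(k)|\le\gamma$. The projection of $P_N(\alpha)$ onto $S$ therefore gives $B$ a mass within $\eps$ of $\lambda(B)$. So with high probability $D^*$ is at least the right side of \eqref{eq:subtorus} minus $\eps$.

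If $r$ is even, take $\ell_j=1/2$ for all $j$. Then \eqref{eq:subtorus} equals $\delta_r$. As $\eps$ was arbitrary, $D^*\to\delta_r$ in probability. Euler's formula for $\zeta(r)$ gives $\delta_r=(2^r-1)|B_r|/r!$.

If $r=2t+1$ is odd, take $\ell_j=1/2$ when $\sigma_j=1$, and $\ell_j=(t+1)/(2t)$ otherwise. Then \eqref{eq:subtorus} is at least
\[
 \frac2{\pi^r}\Big(\cos^t\frac\pi{2t}-2^{1-r}\Big)\ge\frac2{\pi^r}\Big(1-\frac{\pi^2}{4(r-1)}-2^{1-r}\Big)>\Big(1-\frac3r\Big)\delta_r .
\]
Taking $\eps$ small enough gives the stated lower bound.
\end{proof}

\end{document}
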